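\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ima}{Im}

\title[Confinement of concentrated Euler flows]{A short proof of the long time confinement of concentrated planar Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a planar incompressible Euler fluid whose vorticity is initially supported in $N$ disks of radius $\eps$, with a definite sign in each. Butt\`a and Marchioro proved that, for $\beta<1/2$, the vorticity stays within distance $\eps^\beta$ of the corresponding point vortices for a time of order at least $|\log\eps|$. We give a short proof of this theorem by induction on the moments of each blob, simplifying and extending an argument of Cao, Fan, and Wang for an isolated blob. The constants are explicit, and the hypothesis on the size of the maximum of the vorticity is removed. The power-law bounds for expanding configurations and for the disk follow from the same estimate.
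\end{abstract}

\keywords{Incompressible Euler flow, point vortex model, confinement of vorticity}
\subjclass[2020]{76B47, 35Q31}

\maketitle

\section{Introduction}
\label{sec:1}

This paper concerns the time during which a two-dimensional ideal fluid with concentrated vorticity is well described by point vortices. In the whole plane, the vorticity $\omega$ and the velocity $u$ obey the Euler equations
\begin{equation}
\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0\;,\qquad u(x,t)=\int\!\rmd y\,K(x-y)\,\omega(y,t)\;,
\end{equation}
where
\begin{equation*}
K(x)=-\frac{x^\perp}{2\pi|x|^2}\;,\qquad x^\perp=(x_2,-x_1)\;.
\end{equation*}
The only result on these equations that we take from the literature is Yudovich's theorem, see \cite{Yud,MaP94}. A bounded, compactly supported initial vorticity gives rise to a unique global solution with bounded vorticity. Its velocity is bounded and continuous, and the particle paths
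\begin{equation*}
\frac{\rmd}{\rmd t}x(x_0,t)=u(x(x_0,t),t)\;,\qquad x(x_0,0)=x_0\;,
\end{equation*}
define a jointly continuous family of area preserving homeomorphisms, with $\omega(x(x_0,t),t)=\omega(x_0,0)$. The same holds in a smooth, bounded, simply connected domain, with the corresponding Biot--Savart kernel.

We study initial data made of $N$ blobs,
\begin{equation}
\label{in}
\omega_\eps(x,0)=\sum_{i=1}^N\omega_{i,\eps}(x,0)\;,\qquad \supp\omega_{i,\eps}(\cdot,0)\subset\Sigma(z_i|\eps)\;.
\end{equation}
Here $\Sigma(z|r)$ is the open disk of center $z$ and radius $r$, the points $z_i$ are distinct, and $\eps\in(0,1)$ is small. Each $\omega_{i,\eps}(\cdot,0)$ is a bounded function of one sign, and its integral $a_i\ne0$ does not depend on $\eps$. Different blobs may have different signs. We denote by $\omega_{i,\eps}(\cdot,t)$ the $i$-th blob transported by the flow, and by $\Lambda_{i,\eps}(t)$ its support, which is the image of $\Lambda_{i,\eps}(0)$. The associated point vortex system is
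\begin{equation}
\label{pv}
\dot z_i(t)=\sum_{j\ne i}a_jK(z_i(t)-z_j(t))\;,\qquad z_i(0)=z_i\;.
\end{equation}

Marchioro and Pulvirenti \cite{MaP93} showed that, on a fixed time interval without collisions, the supports $\Lambda_{i,\eps}(t)$ shrink to the points $z_i(t)$ as $\eps\to0$; see also \cite{CaM}. Butt\`a and Marchioro \cite[Theorem 2.1]{BuM} then considered the first time $T_{\eps,\beta}$ at which a particle of some blob is at distance $\eps^\beta$ from its vortex. They proved that $T_{\eps,\beta}>\zeta_0|\log\eps|$ for $\beta<1/2$ and small $\eps$, provided that the vortices stay apart and $|\omega_{i,\eps}|\le M\eps^{-\nu}$ for some $M,\nu>0$. The logarithmic order is optimal in general, because of unstable vortex configurations \cite{Don}. Longer times are available for special configurations \cite{BuM,Zba} and, if distances are measured from the centers of the blobs, for nearly circular blobs \cite{Mey}.

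It is easy to confine most of the vorticity by means of the moment of inertia. The difficulty is to confine all of it, and in \cite{BuM} this takes three further steps. The radial velocity of the outermost particle is bounded in terms of the vorticity far from the center, by a rearrangement that uses the bound $M\eps^{-\nu}$. The amount of this vorticity is shown to be smaller than a high power of $\eps$, by iterating an inequality for smooth cutoffs about $|\log\eps|$ times. Finally, the two estimates are combined in a comparison equation for the radius of the support. High order moments, introduced in this context by Gamblin \cite[Appendix]{ISG} and used for several blobs in \cite{Mey}, offer an alternative to the second step, but the outermost particle still has to be followed separately.

The proof given here needs none of these three steps. We choose an explicit radius $R(t)$ and check, by induction on $n$, that the moment of order $4n-2$ of a blob about its center is at most a constant times $R(t)^{4n-2}/n^2$. Letting $n\to\infty$ then confines the support. The maximum of the vorticity never enters the estimates.

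The closest earlier work is that of Cao, Fan, and Wang \cite{CFW}, who proved that the support of a single nonnegative blob, alone in the plane, grows at most like $t^{1/4}$. The choice of the orders $4n-2$, the convolution inequality for these moments (Lemma \ref{lem:1} below, and Lemma \ref{lem:2} without external field, both with a better constant), and the observation that this inequality alone controls the support are due to them. We simplify both halves of their argument. They obtain the kernel estimate from an algebraic factorization and a discussion of cases, while here it is the sum of a geometric series. They then treat the moments through generating polynomials and a nonlinear comparison along a suitable curve, which we replace by a linear induction. The weights $n^{-2}$ used for this purpose are a classical device of the method of majorants, see, e.g., \cite{Lax}. The action of the other blobs costs only an exponential factor in $R(t)$; the idea of regarding it as an external field is taken from \cite{MaP93,BuM}.

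Section \ref{sec:2} contains the statement and the complete proof of the logarithmic bound. In Section \ref{sec:3} we deduce from the same estimates the power-law bounds of \cite[Theorems 3.1 and 3.3]{BuM}.

\section{Confinement on logarithmic time scales}
\label{sec:2}

We assume that \eqref{pv} has a global solution and that
\begin{equation}
\label{rmin}
r_\mathrm{min}:=\inf_{t\ge0}d(t)>0\;,\qquad d(t):=\min_{i\ne j}|z_i(t)-z_j(t)|\;,
\end{equation}
with $d(t)=+\infty$ if $N=1$. We set
\begin{equation}
\label{tbe}
\begin{split}
\delta(t)&:=\max_i\,\max_{x\in\Lambda_{i,\eps}(t)}|x-z_i(t)|\;,\\
T_{\eps,\beta}&:=\sup\{t>0\colon\delta(s)<\eps^\beta\;\;\forall\,s\in[0,t]\}\;.
\end{split}
\end{equation}
The function $\delta$ is continuous and $\delta(0)<\eps$. Hence, for $\beta\in(0,1/2)$, we have $T_{\eps,\beta}>0$, and $\delta(T_{\eps,\beta})=\eps^\beta$ if $T_{\eps,\beta}$ is finite.

\begin{theorem}
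\label{thm:1}
Consider initial data as in \eqref{in}, assume \eqref{rmin}, and let
\begin{equation*}
A=\sum_{i=1}^N|a_i|\;,\qquad\lambda=4A\big(3+r_\mathrm{min}^{-2}\big)\;.
\end{equation*}
For each $\beta\in(0,1/2)$ and $0<\zeta_0<(1/2-\beta)/\lambda$ there is $\eps_0>0$, depending only on $\beta$, $\zeta_0$, $A$, and $r_\mathrm{min}$, such that
\begin{equation*}
T_{\eps,\beta}>\zeta_0|\log\eps|\qquad\forall\,\eps\in(0,\eps_0)\;.
\end{equation*}
\end{theorem}

This is \cite[Theorem 2.1]{BuM} without the hypothesis $|\omega_{i,\eps}|\le M\eps^{-\nu}$. We first bound the size of one blob moving in an external field, and then apply the bound to each of the $N$ blobs.

\subsection{One blob in an external field}
\label{sec:2.1}

Let $\omega(x,t)$, $t\in[0,T]$, be a bounded vorticity of one sign, with integral $a\ne0$ and compact support $\Lambda(t)$, so that
\begin{equation*}
\mu_t(\rmd x):=a^{-1}\omega(x,t)\,\rmd x
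\end{equation*}
is a probability measure. We suppose that $\omega$ is transported by an area preserving flow, in which the particles of the blob move according to
\begin{equation}
\label{red}
\dot x=a\int\!\mu_t(\rmd y)\,K(x-y)+F(x,t)\;.
\end{equation}
The field $F$ needs to be defined only on the blob. We assume that it is bounded and continuous there and that, for some continuous function $t\mapsto D_t\ge0$,
\begin{equation}
\label{lip}
|F(x,t)-F(y,t)|\le D_t|x-y|\qquad\forall\,x,y\in\Lambda(t)\;.
\end{equation}
The center of vorticity and the moments of the blob are
\begin{equation*}
B(t)=\int\!\mu_t(\rmd x)\,x\;,\qquad I_n(t)=\int\!\mu_t(\rmd x)\,|x-B(t)|^{4n-2}\;,\quad n\ge1\;.
\end{equation*}
Written as integrals over the initial positions of the particles, they can be differentiated under the integral sign, because the velocities are bounded. In particular, since $K$ is odd and locally integrable,
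\begin{equation}
\label{Bdot}
\dot B(t)=\int\!\mu_t(\rmd y)\,F(y,t)\;.
\end{equation}

\begin{theorem}
\label{thm:2}
Suppose that $\Lambda(0)$ is contained in a disk of radius $\eps$, and let $R_0\ge4\eps$. Then, for all $t\in[0,T]$ and $x\in\Lambda(t)$,
\begin{equation}
\label{R}
|x-B(t)|\le R(t):=R_0\exp\bigg[2\int_0^t\!\rmd s\,D_s+\frac{12|a|\eps^2}{R_0^4}\,t\bigg]\;.
\end{equation}
\end{theorem}

The proof comes after two lemmas, an elementary inequality and its consequence for the moments.

\begin{lemma}
\label{lem:1}
For an integer $n\ge2$ and $x\ne y$ in $\bb R^2$, let
\begin{equation*}
E_n(x,y)=\bigg[\frac{|x|^{4n-4}-|y|^{4n-4}}{|x-y|^2}-|x|^{4n-6}+|y|^{4n-6}\bigg]\,x\cdot y^\perp\;.
\end{equation*}
Then
\begin{equation*}
|E_n(x,y)|\le5\sum_{j=1}^{n-1}|x|^{4(n-j)-2}\,|y|^{4j-2}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Both sides are symmetric in $x$ and $y$, invariant under rotations, and homogeneous of degree $4n-4$, and $E_n=0$ if $|x|=|y|$. Identifying $\bb R^2$ with $\bb C$, we may therefore take $x=1$ and $s:=|y|<1$. Then $x\cdot y^\perp=\Ima y$ and
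\begin{equation*}
\frac{\Ima y}{|1-y|^2}=\Ima\frac{y}{1-y}=\Ima y+\Ima\frac{y^2}{1-y}\;.
\end{equation*}
Consequently,
\begin{equation*}
|E_n|=\bigg|(1-s^{4n-4})\Ima\frac{y^2}{1-y}+(s^{4n-6}-s^{4n-4})\Ima y\bigg|\le s^2\,\frac{1-s^{4n-4}}{1-s}+s^{4n-6}\;.
\end{equation*}
As $1-s^4\le4(1-s)$, the first term on the right is at most $4\sum_{j=1}^{n-1}s^{4j-2}$. The second is the last term of the sum $\sum_{j=1}^{n-1}s^{4j-2}$.
\end{proof}

\begin{lemma}
\label{lem:2}
For all $n\ge1$ and $t\in[0,T]$,
\begin{equation}
\label{mom}
\frac{\dot I_n}{4n-2}\le2D_tI_n+\frac{5|a|}{4\pi}\sum_{j=1}^{n-1}I_jI_{n-j}\;,
\end{equation}
the sum being zero for $n=1$.
\end{lemma}

\begin{proof}
Fix $t$ and choose the origin at $B(t)$. By \eqref{red} and \eqref{Bdot},
\begin{equation*}
\frac{\dot I_n}{4n-2}=\iint\!\mu_t(\rmd x)\,\mu_t(\rmd y)\,|x|^{4n-4}\,x\cdot\big[F(x,t)-F(y,t)+aK(x-y)\big]\;.
\end{equation*}
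By \eqref{lip} and H\"older's inequality, the contribution of $F$ is at most
\begin{equation*}
D_t\iint\!\mu_t(\rmd x)\,\mu_t(\rmd y)\,|x|^{4n-3}\big(|x|+|y|\big)\le2D_tI_n\;.
\end{equation*}
The function $x\cdot K(x-y)=x\cdot y^\perp/(2\pi|x-y|^2)$ changes sign when $x$ and $y$ are exchanged. The contribution of $K$ is thus equal to
\begin{equation*}
\frac{a}{4\pi}\iint\!\mu_t(\rmd x)\,\mu_t(\rmd y)\,\frac{|x|^{4n-4}-|y|^{4n-4}}{|x-y|^2}\,x\cdot y^\perp\;,
\end{equation*}
which vanishes for $n=1$. For $n\ge2$, the functions $|x|^{4n-6}\,x\cdot y^\perp$ and $|y|^{4n-6}\,x\cdot y^\perp$ have zero double integral, because $\mu_t$ has mean zero. We can then replace the integrand by $E_n(x,y)$, and Lemma \ref{lem:1} gives \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Set
\begin{equation*}
m_n(t)=\frac{I_n(t)}{R(t)^{4n-2}}\;,\qquad\theta=\frac{4\eps^2}{R_0^2}\le\frac14\;,\qquad\kappa=\frac{3|a|\theta}{R_0^2}\;.
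\end{equation*}
Since $\dot R/R=2D_t+\kappa$ and $R\ge R_0$, Lemma \ref{lem:2} gives
\begin{equation}
\label{mn}
\frac{\dot m_n}{4n-2}\le-\kappa m_n+\frac{5|a|}{4\pi R_0^2}\sum_{j=1}^{n-1}m_jm_{n-j}\;.
\end{equation}
We prove by induction on $n\ge1$ that
\begin{equation}
\label{claim}
m_n(t)\le\frac{\theta}{n^2}\qquad\forall\,t\in[0,T]\;.
\end{equation}
This holds at $t=0$ for every $n$: we have $|x-B(0)|\le2\eps$ on $\Lambda(0)$, so that $m_n(0)\le\theta^{2n-1}\le16^{1-n}\theta\le\theta/n^2$. If \eqref{claim} holds for all indices smaller than $n$ (an empty condition for $n=1$), then
\begin{equation*}
\sum_{j=1}^{n-1}m_jm_{n-j}\le\frac{\theta^2}{n^2}\sum_{j=1}^{n-1}\bigg(\frac1j+\frac1{n-j}\bigg)^2\le\frac{4\theta^2}{n^2}\sum_{j=1}^\infty\frac1{j^2}=\frac{2\pi^2\theta^2}{3n^2}\;.
\end{equation*}
Inserting this in \eqref{mn} and using $5\pi/6<3$, we find
\begin{equation*}
\dot m_n\le-(4n-2)\,\kappa\,\bigg(m_n-\frac{\theta}{n^2}\bigg)\;.
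\end{equation*}
Hence $\rme^{(4n-2)\kappa t}(m_n-\theta/n^2)$ is nonincreasing, and \eqref{claim} follows.

For any $q>1$, \eqref{claim} implies $\mu_t\{x\colon|x-B(t)|>qR(t)\}\le q^{2-4n}$ for all $n$. This open set therefore has measure zero and does not meet $\Lambda(t)$. Letting $q\to1$ we obtain \eqref{R}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
\label{sec:2.2}

Take $\eps$ so small that $\eps^\beta\le r_\mathrm{min}/4$, and fix a finite $T\le T_{\eps,\beta}$. For $t\in[0,T]$ we have $\delta(t)\le d(t)/4$, so that points of different blobs are at distance at least $d(t)/2$. Moreover,
\begin{equation}
\label{K}
|K(v)-K(w)|=\frac{|v-w|}{2\pi|v||w|}\le\frac{|v-w|}{d(t)^2}\qquad\text{if }|v|,|w|\ge\frac{d(t)}2\;.
\end{equation}
Let $\mu_{i,t}(\rmd x)=a_i^{-1}\omega_{i,\eps}(x,t)\,\rmd x$, and let $B_i(t)$ be its center. The $i$-th blob moves according to \eqref{red}, with $a=a_i$ and external field
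\begin{equation*}
F_i(x,t)=\sum_{j\ne i}a_j\int\!\mu_{j,t}(\rmd y)\,K(x-y)\;.
\end{equation*}
This field is bounded and continuous on the blob, and by \eqref{K} it satisfies \eqref{lip} with $D_t=A/d(t)^2$. Theorem \ref{thm:2} then shows that $|x-B_i(t)|\le R(t)$ on $\Lambda_{i,\eps}(t)$ for every $i$, where $R(t)$ is given by \eqref{R} with $A$ in place of $|a|$.

It remains to locate the centers. By \eqref{Bdot}, \eqref{pv}, and \eqref{K},
\begin{equation*}
|\dot B_i-\dot z_i|\le\sum_{j\ne i}|a_j|\iint\!\mu_{i,t}(\rmd x)\,\mu_{j,t}(\rmd y)\,\big|K(x-y)-K(z_i(t)-z_j(t))\big|\le2D_t\,\delta(t)\;.
\end{equation*}
Since $|B_i(0)-z_i|\le\eps\le R(t)$, we get
\begin{equation*}
\delta(t)\le R(t)+\max_i|B_i(t)-z_i(t)|\le2R(t)+2\int_0^t\!\rmd s\,D_s\,\delta(s)\;.
\end{equation*}
The function $R$ is increasing, so Gronwall's lemma gives, for every $R_0\ge4\eps$ and every finite $t\le T_{\eps,\beta}$,
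\begin{equation}
\label{main}
\delta(t)\le2R_0\exp\bigg[4A\int_0^t\!\frac{\rmd s}{d(s)^2}+\frac{12A\eps^2}{R_0^4}\,t\bigg]\;.
\end{equation}
For $\eps\le1/16$ we can choose $R_0=\sqrt\eps$, which yields $\delta(t)\le2\sqrt\eps\,\rme^{\lambda t}$. If $T_{\eps,\beta}$ is finite, then $\delta(T_{\eps,\beta})=\eps^\beta$, and therefore
\begin{equation*}
\lambda T_{\eps,\beta}\ge\Big(\frac12-\beta\Big)|\log\eps|-\log2\;.
\end{equation*}
The right-hand side is larger than $\lambda\zeta_0|\log\eps|$ for small $\eps$, and the theorem is proved.
\qed

\section{Two cases of confinement on power-law time scales}
\label{sec:3}

The freedom in the choice of $R_0$ gives longer times when the Lipschitz constant of the external field is small. We treat the two situations considered in \cite[Section 3]{BuM}, again with no condition on the size of the maximum of the vorticity.

\subsection{Expanding configurations in $\bb R^2$}
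\label{sec:3.1}

Suppose that, for some $c>0$,
\begin{equation}
\label{expand}
d(t)^2\ge c\,(1+t)\qquad\forall\,t\ge0\;.
\end{equation}
This covers the self-similar motions of three vortices in \cite[Theorem 3.1]{BuM}, whose mutual distances are proportional to $\sqrt{1+gt}$ with $g>0$.

\begin{theorem}
\label{thm:3}
Consider initial data as in \eqref{in} and assume \eqref{expand}. For each $\beta\in(0,1/2)$ there are $\eps_0,\zeta_0>0$ such that $T_{\eps,\beta}>\eps^{-\zeta_0}$ for all $\eps\in(0,\eps_0)$.
\end{theorem}

\begin{proof}
Fix $\gamma\in(\beta,1/2)$, and then $\zeta_0>0$ such that $\zeta_0\le2-4\gamma$ and $4A\zeta_0/c<\gamma-\beta$. For small $\eps$ we apply \eqref{main} with $R_0=\eps^\gamma$. If $t\le\min\{T_{\eps,\beta},\eps^{-\zeta_0}\}$, we obtain
\begin{equation*}
\delta(t)\le2\rme^{12A}\,\eps^\gamma\big(1+\eps^{-\zeta_0}\big)^{4A/c}=o(\eps^\beta)\;.
\end{equation*}
For small $\eps$ this rules out $T_{\eps,\beta}\le\eps^{-\zeta_0}$, which would require $\delta(T_{\eps,\beta})=\eps^\beta$.
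\end{proof}

\subsection{A blob at the center of a disk}
\label{sec:3.2}

Now let the fluid occupy the unit disk, and consider one bounded blob of definite sign, with intensity $a\ne0$ independent of $\eps$, initially supported in $\Sigma(0|\eps)$. A point vortex at the origin is at rest, so we define $\delta$ and $T_{\eps,\beta}$ by \eqref{tbe} with $N=1$ and $z_1(t)=0$.

\begin{theorem}
\label{thm:4}
For each $\beta\in(0,1/2)$ and $0<\zeta_0<\min\{2\beta,2-4\beta\}$ there is $\eps_0>0$ such that $T_{\eps,\beta}>\eps^{-\zeta_0}$ for all $\eps\in(0,\eps_0)$.
\end{theorem}

\begin{proof}
In complex notation $K(x)=\rmi/(2\pi\bar x)$. By the method of images, the Biot--Savart kernel of the disk is $K(x-y)-K(x-1/\bar y)$. The blob thus moves according to \eqref{red} with
\begin{equation*}
F(x,t)=\frac{\rmi a}{2\pi}\int\!\mu_t(\rmd y)\,\frac{y}{1-\bar xy}\;.
\end{equation*}
Let $8\eps\le\eps^\beta\le1/2$ and $t\le\min\{T_{\eps,\beta},\eps^{-\zeta_0}\}$. For $|x|,|x'|,|y|\le\eps^\beta$ we have
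\begin{equation*}
\bigg|\frac{y}{1-\bar xy}-\frac{y}{1-\bar x'y}\bigg|=\frac{|y|^2|x-x'|}{|1-\bar xy|\,|1-\bar x'y|}\le2\eps^{2\beta}|x-x'|\;.
\end{equation*}
Hence $F(\cdot,t)$ has Lipschitz constant at most $D:=|a|\eps^{2\beta}$ on the disk $|x|\le\eps^\beta$. Since $F(0,t)=\rmi aB(t)/(2\pi)$, it follows from \eqref{Bdot} that
\begin{equation*}
\bigg|\frac{\rmd}{\rmd t}\Big(\rme^{-\rmi at/(2\pi)}B(t)\Big)\bigg|=|\dot B(t)-F(0,t)|\le D\eps^\beta\;,
\end{equation*}
so that $|B(t)|\le\eps+D\eps^\beta t$. Theorem \ref{thm:2} with $R_0=\eps^\beta/2$ now gives
\begin{equation*}
\frac{\delta(t)}{\eps^\beta}\le\eps^{1-\beta}+|a|\eps^{2\beta-\zeta_0}+\frac12\exp\Big[2|a|\eps^{2\beta-\zeta_0}+192|a|\eps^{2-4\beta-\zeta_0}\Big]\;.
\end{equation*}
The right-hand side tends to $1/2$ as $\eps\to0$, and we conclude as in the proof of Theorem \ref{thm:3}.
\end{proof}

\end{document}
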